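\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,natbib,hyperref}

\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\fat}{\mathrm{fat}}
\newcommand{\Rb}{\mathsf R_n^{\rm bandit}}
\newcommand{\Rf}{\mathsf R_n^{\rm full}}
\newcommand{\bpr}{\noindent{\bf Proof.} }
\newcommand{\epr}{\hfill$\blacksquare$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}

\title{Bandits with Covariates over Arbitrary Convex Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a bandit problem with finitely many arms whose mean rewards are functions of a random covariate. The functions belong to an arbitrary convex class, and the covariate distribution is restricted only by a margin condition with parameter $\alpha$. For every such class and every $\alpha\le1$, we determine the minimax regret up to logarithmic factors. It is given by the fat-shattering dimension, it equals the regret under full information, and one policy attains it without knowing $\alpha$. Neither convexity nor the restriction on $\alpha$ can be dropped. For balls of reproducing kernel Hilbert spaces containing the constants, we determine the minimax regret for every kernel and every $\alpha$. There, exploration can have a polynomial price, but only when $\alpha>2$.
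\end{abstract}

\section{Introduction}

In the bandit problem of \citet{Rob52}, an operator chooses repeatedly among several arms and sees only the reward of the chosen one. In applications such as treatment allocation, each choice is preceded by a covariate on which the rewards depend. \citet{Woo79} gave a parametric model for this dependence, and \citet{YanZhu02} obtained consistent policies without parametric assumptions.

\citet{RigZee10} asked how the class of response functions determines the difficulty of this problem. They answered the question, up to logarithms, for H\"older functions of smoothness $\beta\le1$ on $[0,1]^d$, with a covariate density bounded above and below and a margin condition of parameter $\alpha\le1$. The regret after $n$ rounds is then of order $n^{1-\beta(1+\alpha)/(2\beta+d)}$. They also observed that this agrees with the classification rate of \citet{AudTsy07}, so that seeing the rewards of all arms would not improve it. The same rate was later obtained for several arms and larger $\alpha$ by \citet{PerRig13}, and for smoother functions with regular decision regions by \citet{HuKalMao22}. Other work treats unbounded covariates \citep{Zha24}, single-index models \citep{MaCai26} and kernel classes \citep{Val13,ArySri23}. Each of these analyses is built on the structure of one particular model.

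Less is known for general classes. Without a margin condition, the regret can be bounded through metric entropy \citep{FosRak20,SimXu22}. With one, entropy is not enough. A very small class may hide a region where an apparently inferior arm is best, and searching for that region costs $\sqrt n$ even when the arms are separated by a constant \citep{FosRak20,FRSX21}. The general theory closest to our subject, due to \citet{FRSX21}, therefore multiplies the entropy by a disagreement coefficient. This coefficient is controlled by a star number \citep{HanYan15} or an eluder dimension \citep{RusVan13}. The resulting bounds are sharp for suitably constructed classes and indicate when logarithmic regret is possible. They do not give the minimax rate of a prescribed class, and the star number is already infinite for functions of bounded variation on an interval.

We show that for convex classes no such additional parameter is needed. Convex classes include linear models, H\"older, Sobolev and Besov balls, monotone functions, kernel classes and convex hulls of dictionaries. Let $\fat(\delta)$ be the fat-shattering dimension of the class, and put
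\begin{equation}\label{eq:psi}
\Psi_n=\inf_{\delta>0}\Big\{\frac{\fat(\delta)}{\delta}+n\delta^{1+\alpha}\Big\}.
\end{equation}
For every convex class and every $\alpha\le1$, the minimax regret over all covariate distributions is $\Psi_n$ up to logarithmic factors, under both bandit feedback and full information; see Corollary~\ref{cor:main} and Theorem~\ref{th:lower}. The lower bound requires only that the means stay away from $0$ and $1$ and that the class is not one-dimensional at the relevant scale. The range $\alpha\le1$ contains the standard case in which the gap between two arms has a bounded density. The upper bound follows from an oracle inequality, Theorem~\ref{th:oracle}, for a policy that knows neither the covariate distribution nor the margin.

Larger margin parameters bring in the geometry of the class. The same conclusion holds for $\alpha\le p$ when the class has Rademacher type $p\in[1,2]$. It can fail for every $\alpha>p$, and without convexity \eqref{eq:psi} can be the wrong rate for every $\alpha>0$; see Proposition~\ref{prop:sharp}. Theorem~\ref{th:all} gives an upper bound for all $\alpha$, and Theorem~\ref{th:kernel} shows that it is optimal for every kernel class containing the constants.

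The proofs rest on a superposition argument. Suppose that alternatives which the data cannot exclude are hidden in many different places. By convexity, their randomly signed average is again an alternative. It is lower than each of them, but it carries the complexity of all of them at once. The dimension at a finer scale therefore limits how much can be hidden. We use this to halve, in each batch of observations, the region that still needs exploring. Our concern is statistical: the policy is not computationally efficient, the number of arms is fixed, and the logarithmic factors are not optimized.

\section{Description of the problem}

\subsection{Machine and game}

We use the terminology of \citet{RigZee10}. A machine with $K\ge2$ arms is an iid sequence $(X_t,Y_t^{(1)},\dots,Y_t^{(K)})$. The covariate $X_t$ has an unknown law $P_X$ on a measurable space $\cX$, and the rewards lie in $[0,1]$. The response function and the gap of arm $i$ are
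$$
f^{(i)}(x)=\E[Y_t^{(i)}\mid X_t=x],\qquad \Delta_i(x)=\max_{i'}f^{(i')}(x)-f^{(i)}(x).
$$
A policy is a sequence of maps $\pi_t:\cX\to\{1,\dots,K\}$, each determined by earlier observations and auxiliary randomness. In the \emph{bandit} game, round $t$ reveals $X_t$ and then the reward of arm $\pi_t(X_t)$. In the \emph{full information} game, all $K$ rewards are revealed after the choice. In both games the horizon $n\ge2$ is known and the regret is
$$
R_n(\pi)=\E\sum_{t=1}^n\Delta_{\pi_t(X_t)}(X_t).
$$
As is customary, we assume that the suprema and selections over function classes made below are measurable. This is automatic when $\cX$ is countable.

\subsection{Convexity and margin conditions}

\noindent{\sc Convexity condition.} The functions $f^{(1)},\dots,f^{(K)}$ belong to a known convex set $\cF$ of functions from $\cX$ to $[0,1]$.

\medskip
\noindent{\sc Margin condition.} For given $\alpha\ge0$ and $C_0\ge1$,
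$$
P_X\big[0<\Delta_i(X)\le t\big]\le C_0t^\alpha\qquad\text{for all $t>0$ and all $i$.}
$$

We write $\Rb$ and $\Rf$ for the minimax regrets of the two games over all machines satisfying these conditions. Clearly $\Rf\le\Rb$.

Points $x_1,\dots,x_m$ are \emph{$\delta$-shattered} if there is $y\in\R^m$ such that, for each $\omega\in\{-1,1\}^m$, some $f\in\cF$ satisfies $\omega_l(f(x_l)-y_l)\ge\delta$ for all $l$. The supremum of such $m$ is $\fat(\delta)$. For convex $\cF$, shattering implies
\begin{equation}\label{eq:cube}
y+[-\delta,\delta]^m\subset\{(f(x_1),\dots,f(x_m)):f\in\cF\}.
\end{equation}
Indeed, the support function of the convex hull of the $2^m$ shattering vectors dominates that of the cube.

A symmetric convex set $\cG$ has \emph{type $p\in[1,2]$ with constant $\tau\ge1$} if, for all $k$ and all $h_1,\dots,h_k\in\cG$,
\begin{equation}\label{eq:type}
\p\Big[\sum_{j=1}^k\omega_jh_j\in\tau k^{1/p}\,\cG\Big]\ge\frac9{10},
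\end{equation}
where the $\omega_j$ are independent uniform signs. This is a version of Rademacher type \citep{MauPis76}. It is preserved by linear maps and, in finite dimension, by closure. We say that $\cF$ has type $p$ if $\cF-\cF$ does. \emph{Every convex class has type $1$ with $\tau=1$.} By Markov's inequality, a ball of a Hilbert space has type $2$ with $\tau=4$.

From now on $\cF$ has type $p$ with constant $\tau$. The symbol $\lesssim$ hides constants depending on $K$ and $\tau$, and also on $\alpha$ and $C_0$ when the margin condition is assumed. They do not otherwise depend on $\cF$, and they do not depend on $P_X$ or $n$. We set $L=\lceil\log_2n\rceil+1$.

\begin{lem}\label{lem:cover}
There is an integer $C_\tau\ge10$, depending only on $\tau$, with the following property. Let $2^{-L}\le\delta\le1$ and
$$
D(\delta)=C_\tau L^2\Big(1+\min\Big\{\fat\Big(\frac{\delta}{1600\tau}\Big),n\Big\}\Big).
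$$
On any $n$ points, $\cF-\cF$ has a sup-norm cover of radius $\delta/(100\tau)$ made of at most $e^{D(\delta)}$ of its own elements.
\end{lem}
\bpr
Let $\epsilon=\delta/(400\tau)$ and $v=\fat(\epsilon/4)$. If $1\le v\le n$, the bound of \citet{ABCH97}, as stated in \citet[Theorem~12.8]{AntBar99}, gives an $\epsilon$-cover of $\cF$ on $n$ points of size at most $2(4n/\epsilon^2)^{v\log_2(4en/(v\epsilon))}$. If $v=0$ one function suffices, and if $v>n$ we use a grid in $[0,1]^n$. Differences of centers cover $\cF-\cF$ with radius $2\epsilon$. Moving the centers into $\cF-\cF$ at most doubles the radius.
\epr

\section{Policy and main results}

We begin with the geometric lemma. It leads to a regression routine that requests few rewards, and the policy combines this routine with elimination of arms.

\subsection{Superposition of alternatives}

The lemma says that a convex class of small entropy cannot raise every small set of coordinates at a small Euclidean cost.

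\begin{lem}\label{lem:super}
Let a finite set $I$ be partitioned into blocks of size at least $a>0$. Let $\cG\subset\R^I$ satisfy \eqref{eq:type} and have a sup-norm cover of radius $\zeta$ and size at most $e^D$. Let $k,H$ be positive integers with $kH\ge8D$, and let $\theta>6\tau k^{1/p}\zeta$. Suppose that for each $H$-tuple $S$ from a single block, repetitions allowed, there is $h_S\in\cG$ with $h_S\ge\theta$ on $S$ and $\sum_{t\in I}h_S(t)^2\le v$. Then
$$
V:=v\Big(\frac{k}{|I|}+\frac{\1(H>1)}{a}\Big)\ge\frac{\theta^2}{45}.
$$
\end{lem}
\bpr
Independently for $j=1,\dots,k$, draw a block with probability proportional to its size, and then independent uniform points $\xi_{j1},\dots,\xi_{jH}$ in it. Draw $\xi'_{j1},\dots,\xi'_{jH}$ independently and uniformly, from the same block if $H>1$ and from $I$ if $H=1$. Every point drawn is marginally uniform on $I$. Let $h_j=h_{(\xi_{j1},\dots,\xi_{jH})}$ and $s=\sum_j\omega_jh_j$, with independent signs. The signs are orthogonal, and $h_i$ is independent of the points with index $j\ne i$. Hence
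$$
\E\big(s(\xi_{jl})-\omega_jh_j(\xi_{jl})\big)^2\le V,\qquad \E\, s(\xi'_{jl})^2\le V.
$$
By Markov's inequality, $|s(\xi_{jl})|\ge2\theta/3$ and $|s(\xi'_{jl})|\le\theta/3$ with probability at least $1-18V/\theta^2$.

To each center $c$ of the cover attach the set $A_c=\{t:\tau k^{1/p}|c(t)|>\theta/2\}$. With probability at least $9/10$, some center satisfies $\|s-\tau k^{1/p}c\|_\infty<\theta/6$. Therefore
\begin{equation}\label{eq:separate}
\E\max_c\frac1{kH}\sum_{j,l}\1(\xi_{jl}\in A_c,\ \xi'_{jl}\notin A_c)\ge\frac9{10}-\frac{18V}{\theta^2}.
\end{equation}
On the other hand, the $kH$ pairs are independent and each consists of two iid points. This holds conditionally on the blocks if $H>1$, and unconditionally if $H=1$. For a fixed set, each indicator thus has mean at most $1/4$. By Hoeffding's maximal inequality, the left side of \eqref{eq:separate} is at most $1/4+\sqrt{D/(2kH)}\le1/2$.
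\epr

\subsection{Selective regression}

The routine estimates the response $f\in\cF$ of one arm on a set $U\subset\cX$. It sees every covariate, but it sees a reward only when it requests a pull of the arm. Its parameters are an accuracy $g$ and a scale $\delta$ with $2^{-L}\le\delta\le g\le1$, a batch size $N\le n/2$, and a number
\begin{equation}\label{eq:nu}
\nu\ge C_1L^2D/g^2,\qquad\text{where } D=D(\delta)\text{ and } C_1=2\cdot10^8.
\end{equation}
Put $k=\min\{\lfloor(g/\delta)^p\rfloor,8D\}$, $H=\lceil8D/k\rceil$, $\zeta=\delta/(100\tau)$ and
\begin{equation}\label{eq:q}
q=\1(H>1)\,\frac{C_1L^2D}{g^2\nu}\Big(\frac\delta g\Big)^p\le1.
\end{equation}
Note that $8D\le kH\le16D$, and that $H\le32D(\delta/g)^p$ if $H>1$.

The routine runs over consecutive batches $W_{-1},W_0,\dots,W_{L-1}$ of $N$ rounds each. We write $|B|_m$ for the number of $t\in W_m$ with $X_t\in B$. Let $\cG=\{(f_1-f_2)\1_U:f_1,f_2\in\cF\}$.

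No reward is requested in the first two batches. By Lemma~\ref{lem:cover}, we can choose at most $e^D$ elements of $\cG$ forming a $\zeta$-cover on the covariates of $W_{-1}$. Let $\bar u$ be the center assigned to $u\in\cG$, and put
$$
T(u)=\{x:\bar u(x)>g/2\}\subset U.
$$
These sets form a family $\cT$ of size at most $e^D$, which depends only on $W_{-1}$. Starting from $\cF_0=\cF$, perform the following steps for $m=1,\dots,L-1$.

\begin{enumerate}
\item \emph{Choose a region.} Start with $E=\emptyset$. While there are $f_1,f_2\in\cF_{m-1}$ such that $u=(f_1-f_2)\1_U$ satisfies $|T(u)\setminus E|_0>m\nu$, add $T(u)$ to $E$. Call the result $E_m$, and put $b_m=|E_m|_0$. If $E_m$ is empty, set $\cF_m=\cF_{m-1}$ and request nothing in $W_m$.

\item \emph{Sample.} Let $I_m=\{t\in W_m:X_t\in E_m\}$. At each $t\in I_m$, request the reward $Y_t$ independently with probability $r_m=\max\{q,\nu/b_m\}\le1$. Let $\chi_t$ be the indicator of a request.

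\item \emph{Test.} Let $\cG_m$ be the closure of $\{(u(X_t))_{t\in I_m}:u\in\cG\}$ in the Euclidean space $\R^{I_m}$. For each $H$-tuple $S$ from $I_m$, let $h_S$ be the point of least norm in the closed convex set $\{h\in\cG_m:h\ge g/4\text{ on }S\}$, if this set is nonempty. Let $\cF_m$ consist of those $f'\in\cF_{m-1}$ for which
\begin{equation}\label{eq:test}
\Big|\sum_{t\in I_m}h_S(t)\big(\chi_tY_t-r_mf'(X_t)\big)\Big|<\frac{r_m\|h_S\|^2}2
\quad\text{whenever } r_m\|h_S\|^2>100HL.
\end{equation}
If no function passes, set $\cF_m=\cF_{m-1}$.
\end{enumerate}
The output is any $\hat f\in\cF_{L-1}$.

Testing along a nearest point of a convex set is a classical device; see \citet{GJN15}. Sampling a region that contains most, rather than all, of each disagreement set is an idea from active learning \citep{ZhaCha14}. What Lemma~\ref{lem:super} adds is that these regions must shrink, whatever the class and the distribution.

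\begin{prop}\label{prop:reg}
With probability at least $1-n^{-4}$, both of the following hold.
\begin{itemize}
\item[(i)] $P_X\big[X\in U,\ |\hat f(X)-f(X)|>g\big]\le20L\nu/N$.
\item[(ii)] In each round, the probability of a request at covariate $x$ is at most $(q+w(x))\1_U(x)$, where $w\ge0$ is determined by the past and $\int w\,{\rm d}P_X\le3\nu/N$.
\end{itemize}
\end{prop}
\bpr
For the analysis, add an independent batch $W_*$ of $N$ covariates. Chernoff's method shows that a binomial variable $Z$ satisfies each of
\begin{equation}\label{eq:chernoff}
Z\le2\E Z+t,\qquad \E Z\le2Z+2t
\end{equation}
with probability at least $1-e^{-t}$. We use three events. In the first two, $m$ ranges over $\{0,\dots,L-1,*\}$.

\smallskip
\emph{(A) For every $u\in\cG$, we have $|u-\bar u|\le g/4$ at all but $3D$ covariates of $W_m$.}
If this fails, then since $6\zeta\le g/4$, the function $h=(u-\bar u)/2\in\cG$ has $|h|\le\zeta$ on $W_{-1}$ and $|h|>3\zeta$ at more than $3D$ covariates of $W_m$. Pair the rounds of these two batches, condition on the unordered pairs of covariates, and fix a $\zeta$-cover on the $2N$ points. Some center $c$ then has $|c|\le2\zeta$ on $W_{-1}$ and $|c|>2\zeta$ at more than $3D$ covariates of $W_m$. Under random swaps within pairs, this has probability at most $e^D2^{-3D}\le e^{-D}$.

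\smallskip
\emph{(B) If $B$ is the intersection of a union of $s'\ge1$ sets of $\cT$ with a union of $s''\ge1$ such sets, and $s=s'+s''$, then}
$$
|B|_m\le2NP_X(B)+2sD,\qquad NP_X(B)\le2|B|_m+4sD.
$$
Condition on $W_{-1}$ and apply \eqref{eq:chernoff} with $t=2sD$. For each $m$, the failure probability is at most $2\sum_{s',s''\ge1}e^{-(s'+s'')D}\le2e^{-D}$.

\smallskip
\emph{(C) The true response $f$ passes all tests.}
Given the past and the covariates of $W_m$, the summands in \eqref{eq:test} with $f'=f$ are independent, centered and bounded by $1$. Their total variance is at most $r_m\|h_S\|^2$. By Bernstein's inequality, a test fails with probability at most $2\exp(-3r_m\|h_S\|^2/28)\le2e^{-10HL}$. There are at most $e^{HL}$ tuples, so the failure probability for one batch is at most $2e^{-9L}$.

\smallskip
Assume that the three events hold. Define $E_L$ and $b_L$ from $\cF_{L-1}$ by step~1. The region $E_m$ is a union of $s_m\le b_m/(m\nu)$ sets of $\cT$, and $\nu\ge60LD$. By (B), $NP_X(E_m)\le2b_m+8s_mD\le3b_m$. This proves (ii), with $w=(\nu/b_m)\1_{E_m}$ when $E_m$ is nonempty.

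The main step is to show that
\begin{equation}\label{eq:halve}
b_{m+1}\le b_m/2,\qquad m=1,\dots,L-1.
\end{equation}
Suppose instead that $b:=b_{m+1}>b_m/2$. Write $E_{m+1}=\bigcup_{l\le s_{m+1}}T(u_l)$, where each $u_l$ comes from two members of $\cF_m$. Since $\cF_m\subset\cF_{m-1}$, the stopping rule for $E_m$ gives $|T(u_l)\setminus E_m|_0\le m\nu$. Consequently
$$
|E_m\cap E_{m+1}|_0\ge b-s_{m+1}m\nu\ge\frac b{m+1}\ge\frac bL.
$$
In particular $E_m$ is nonempty. Since $s_m+s_{m+1}\le3b/\nu$, two applications of (B) give
$$
|E_m\cap E_{m+1}|_m\ge\frac14\Big(\frac bL-\frac{30Db}\nu\Big)\ge\frac b{8L}.
$$
Assign each round $t$ counted on the left to the first $l$ with $u_l(X_t)>g/4$. By (A), at most $3Ds_{m+1}\le b/(16L)$ rounds remain unassigned. The assigned rounds form at most $b/\nu$ blocks. Discard the blocks of size less than $a=\nu/(32L)$. The union $I\subset I_m$ of the remaining blocks satisfies $|I|\ge b/(32L)$.

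Let $S$ be an $H$-tuple from the block of $u_l$. Then $u_l\ge g/4$ on $S$, so $h_S$ exists, and its minimality gives $\langle h_S,u_l\rangle\ge\|h_S\|^2$. If $r_m\|h_S\|^2$ exceeded $100HL$, subtracting \eqref{eq:test} for the two functions that define $u_l$ would give $\langle h_S,u_l\rangle<\|h_S\|^2$. Hence $\|h_S\|^2\le v:=100HL/r_m$.

Apply Lemma~\ref{lem:super} to the restriction of $\cG_m$ to $I$, with $\theta=g/4$. This is allowed because $6\tau k^{1/p}\zeta\le0.06g$. It gives $V\ge g^2/720$. However, $r_m\ge\nu/(2b)$ and $r_m\ge q$, so that
$$
\frac{vk}{|I|}\le\frac{6400\,kHL^2}{\nu}\le\frac{102400\,g^2}{C_1},
\qquad\text{and, if $H>1$,}\qquad
\frac va\le\frac{3200\,HL^2}{q\nu}\le\frac{102400\,g^2}{C_1}.
$$
The sum of these bounds is less than $g^2/720$. This contradiction proves \eqref{eq:halve}.

It follows that $b_L\le N2^{1-L}<1$, so $E_L$ is empty. Both $f$ and $\hat f$ lie in $\cF_{L-1}$, and thus $|T(u)|_0\le L\nu$ for $u=\pm(\hat f-f)\1_U$. By (A) and (B),
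$$
|\{u>g\}|_*\le|T(u)|_*+3D\le4L\nu+23D.
$$
The batch $W_*$ is independent of $u$. By \eqref{eq:chernoff}, outside a further event of probability $2e^{-D}$, we have $NP_X[u>g]\le8L\nu+48D\le10L\nu$ for both signs. This is (i). As $D\ge10L$, the failure probabilities add up to at most $(5L+3)e^{-9L}\le n^{-4}$.
\epr

\subsection{The elimination policy}

As in \citet{PerRig13}, arms are eliminated at successively finer accuracies. Let $g_j=2^{-j}$. The policy proceeds in epochs $e=1,2,\dots$, with batch size $N=2^e$. An epoch has levels $j=1,\dots,J$, where $J\le L$, and level $j$ has parameters $(\delta_j,\nu_j)$ to be specified.

Each epoch starts from $A_0(x)=\{1,\dots,K\}$. At level $j$, run the routine for each arm $i$ in turn, with $U=\{x:i\in A_{j-1}(x)\}$ and parameters $(g_j,\delta_j,N,\nu_j)$. With the outputs $\hat f_j^{(i)}$, define
$$
A_j(x)=\Big\{i\in A_{j-1}(x):\hat f_j^{(i)}(x)\ge\max_{i'\in A_{j-1}(x)}\hat f_j^{(i')}(x)-3g_j\Big\}.
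$$
When no pull is requested, the policy follows a \emph{default rule}: it pulls the first arm in the set $A_J(X_t)$ of the last completed epoch, or arm $1$ if there is no such epoch. An epoch is begun only if it can be completed, and leftover rounds follow the default rule. There are at most $L$ epochs, and each lasts $\lesssim L^2N$ rounds.

We first record what holds for any choice of parameters. Outside an event of probability $n^{-3}$, whose contribution to the regret is at most $1$, the conclusions of Proposition~\ref{prop:reg} hold for every call of the routine. We assume below that they do. The \emph{cost} of a round is its expected gap given the past.

Call $x$ \emph{misestimated at level $l$} if $|\hat f_l^{(i)}(x)-f^{(i)}(x)|>g_l$ for some $i\in A_{l-1}(x)$. Put
$$
Z_j(x)=\sum_{l\le j}g_l\1(x\text{ is misestimated at level }l),\qquad z_j=\frac LN\sum_{l\le j}g_l\nu_l.
$$
Proposition~\ref{prop:reg}(i) gives $\int Z_j\,{\rm d}P_X\lesssim z_j$. The definition of $A_j$ gives two facts.
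\begin{itemize}
\item[(F1)] If $Z_j(x)=0$, then $A_j(x)$ contains the best arms, all its arms have gap at most $5g_j$, and any arm removed at level $j$ has gap in $(g_j,10g_j]$.
\item[(F2)] If $Z_j(x)>0$, then $g_j\le Z_j(x)$, and all arms in $A_{j-1}(x)$ have gap at most $10Z_j(x)$.
\end{itemize}
The first follows by induction on $j$. For the second, let $l$ be the first level at which $x$ is misestimated, and apply (F1) to $A_{l-1}(x)\supset A_{j-1}(x)$.

Let $M(t)=\sum_i\E[\Delta_i(X)\1(\Delta_i(X)\le t)]$, and let $q_j$ be the value of \eqref{eq:q} at level $j$. By these facts and Proposition~\ref{prop:reg}(ii),
\begin{align}
\text{pulls of arms in $A_j(X_t)$ cost}&\ \lesssim\ M(5g_j)+z_j\ \text{ per round},\label{eq:exploit}\\
\text{pulls requested at level $j$ cost}&\ \lesssim\ q_jM(10g_j)+z_j\ \text{ per round}.\label{eq:explore}
\end{align}
In \eqref{eq:explore}, the function $w$ contributes at most $30g_j\nu_j/N\lesssim z_j$ on the set $\{Z_j=0\}$.

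We now choose the parameters. Define
$$
\varphi_\delta(t)=\min\Big\{t,\frac{\delta^{1+p}}{t^p}\Big\},\qquad
\Lambda(\delta)=\sum_{i=1}^K\E\,\varphi_\delta(\Delta_i(X)),\qquad
\epsilon_N(\delta)=\frac{L^4D(\delta)}{N\delta},
$$
with $\varphi_\delta(0)=0$. The function $\Lambda$ is nondecreasing and $\epsilon_N$ is decreasing. Also $\varphi_{c\delta}\le c^3\varphi_\delta$ for $c\ge1$.

Take $J=L$. Epoch $e$ has a scale $\delta^{(e)}$ in the grid $\{g_1,\dots,g_L\}$, starting with $\delta^{(1)}=1/2$, and uses
\begin{equation}\label{eq:tuning}
\delta_j=\min\{\delta^{(e)},g_j\},\qquad \nu_j=\frac{C_1L^2D(\delta_j)}{g_j\delta_j}.
\end{equation}
The scale is updated by a rule in the spirit of \citet{Lep90}. The epoch ends with $N$ additional rounds under the default rule. Let $\hat p_{ij}$ be the fraction of these rounds in which $i\in A_{j-1}(X_t)\setminus A_j(X_t)$, and put
$$
\hat\Lambda(\gamma)=\sum_i\sum_{j:\,g_j\ge\gamma}\varphi_\gamma(g_j)\,\hat p_{ij}.
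$$
Let $\delta^{(e+1)}$ be the smallest grid point $\gamma\le\delta^{(e)}$ with $\hat\Lambda(\gamma)>2C_2\epsilon_N(\gamma)$, and let $\delta^{(e+1)}=\delta^{(e)}$ if there is none. The constant $C_2$ depends only on $K$ and $\tau$ and is fixed in \eqref{eq:hatL} below. We call the resulting policy $\hat\pi$.

\begin{theorem}\label{th:oracle}
Let $\cF$ be convex and of type $p$. On every machine with response functions in $\cF$,
$$
R_n(\hat\pi)\lesssim\inf_{\delta>0}\bigg\{(\log n)^{10}\,\frac{\fat(\delta)}\delta+n\sum_{i=1}^K\E\min\Big\{\Delta_i(X),\frac{\delta^{1+p}}{\Delta_i(X)^p}\Big\}\bigg\}.
$$
\end{theorem}
\bpr
Consider epoch $e$, and write $\delta=\delta^{(e)}$. The choice \eqref{eq:tuning} satisfies \eqref{eq:nu}, and for grid points $\gamma$ it gives
\begin{equation}\label{eq:z}
z_j\lesssim\epsilon_N(\gamma)\qquad\text{whenever }\gamma\le\min\{\delta,g_j\}.
\end{equation}
If $g_j\ge\delta$, then $q_j\le(\delta/g_j)^{1+p}$. For $g\ge\delta$ and $t\le10g$ we have $(\delta/g)^{1+p}t\le1000\varphi_\delta(t)$. Hence $q_jM(10g_j)\lesssim\Lambda(\delta)$ at these levels, and $M(5\delta)\lesssim\Lambda(\delta)$. Requests at later levels, and the default rule produced by the epoch, use only arms that survived the level with $g_j=\delta$. By \eqref{eq:exploit}, \eqref{eq:explore} and \eqref{eq:z}, the requests of epoch $e$ and the default rule it produces each cost, per round, at most a constant times
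$$
\Gamma_e=\Lambda(\delta^{(e)})+\epsilon_{2^e}(\delta^{(e)}).
$$
We claim that, for every grid point $\delta^\circ$,
\begin{equation}\label{eq:adapt}
\Gamma_e\lesssim\Lambda(\delta^\circ)+L\,\epsilon_{2^e}(\delta^\circ).
\end{equation}
For $e=1$ this holds because $\Lambda\le K$ and $\epsilon_2\ge1$. We prove it for $e+1$ using epoch $e$, with $N=2^e$.

Define $\bar\Lambda$ like $\hat\Lambda$, with $P_X$-probabilities in place of the frequencies $\hat p_{ij}$. By \eqref{eq:chernoff} with $t=5L$, each of $\hat\Lambda(\gamma)$ and $\bar\Lambda(\gamma)$ is at most twice the other plus $10KL^2/N$. The exceptional event, taken over all epochs, again contributes at most $1$ to the regret. Suppose that arm $i$ is removed at $x$ at a level with $g_j\ge\gamma$. By (F1) and (F2), $\varphi_\gamma(g_j)\le100\varphi_\gamma(\Delta_i(x))+Z_j(x)$. Integrating and using \eqref{eq:z}, we obtain a constant $C_2$ such that
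\begin{equation}\label{eq:hatL}
\hat\Lambda(\gamma)\le C_2\big(\Lambda(\gamma)+\epsilon_N(\gamma)\big),\qquad\gamma\le\delta^{(e)}.
\end{equation}
So the scale moves to $\gamma$ only if $\Lambda(\gamma)>\epsilon_N(\gamma)$, and this inequality persists as $N$ grows. Writing $\delta'=\delta^{(e+1)}$, we conclude that either $\delta'=1/2$ or $\epsilon_N(\delta')\le\Lambda(\delta')$. This proves \eqref{eq:adapt} when $\delta'\le\delta^\circ$.

Now let $\delta'>\delta^\circ=g_{j^\circ}$. Then $\epsilon_N(\delta')\le\epsilon_N(\delta^\circ)$, and it remains to bound $\Lambda(\delta')$. No grid point $\gamma\in[\delta^\circ,\delta'/2]$ triggered the update, so $\bar\Lambda(\gamma)\lesssim\epsilon_N(\delta^\circ)$ for each of them. Fix $x$ and $i$. If $i\in A_{j^\circ}(x)$, or if $i$ is removed at a level $j\le j^\circ$ with $Z_j(x)>0$, then
$$
\varphi_{\delta'}(\Delta_i(x))\le\Delta_i(x)\le125\varphi_{\delta^\circ}(\Delta_i(x))+10Z_{j^\circ}(x).
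$$
Otherwise $i$ is removed at a level $j\le j^\circ$ with $g_j<\Delta_i(x)\le10g_j$. In that case
$$
\varphi_{\delta'}(\Delta_i(x))\le80\varphi_{\delta'/2}(g_j)=80\varphi_\gamma(g_j),\qquad\gamma=\min\{g_j,\delta'/2\}\in[\delta^\circ,\delta'/2].
$$
Summing over $i$ and integrating gives
$$
\Lambda(\delta')\lesssim\Lambda(\delta^\circ)+\epsilon_N(\delta^\circ)+\sum_{\delta^\circ\le\gamma\le\delta'/2}\bar\Lambda(\gamma)
\lesssim\Lambda(\delta^\circ)+L\epsilon_N(\delta^\circ).
$$
This proves \eqref{eq:adapt}.

The first epoch costs $\lesssim L^2$, and the leftover rounds are fewer than the length of one more epoch. Summing over the epochs therefore yields
\begin{equation}\label{eq:grid}
R_n(\hat\pi)\lesssim n\Lambda(\delta^\circ)+L^8D(\delta^\circ)/\delta^\circ.
\end{equation}
Finally, fix any $\delta>0$. If $\fat(\delta)=0$, all gaps are below $2\delta$. If $1600\tau\delta>1/2$, all gaps are below $3200\tau\delta$. In both cases every policy has regret $\lesssim n\Lambda(\delta)$. If $\fat(\delta)\ge1$ and $\delta<1/n$, then $R_n\le n\le\fat(\delta)/\delta$. In the remaining case there is a grid point $\delta^\circ\in[1600\tau\delta,3200\tau\delta]$. It satisfies $D(\delta^\circ)\lesssim L^2\fat(\delta)$ and $\Lambda(\delta^\circ)\lesssim\Lambda(\delta)$, so \eqref{eq:grid} gives the result.
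\epr

\begin{cor}\label{cor:main}
Let $\cF$ be convex and of type $p$. Under the margin condition with $\alpha\le p$,
$$
R_n(\hat\pi)\lesssim(\log n)^{10}\,\Psi_n.
$$
In particular, this holds for every convex class when $\alpha\le1$, and for every Hilbert ball when $\alpha\le2$. Moreover, $\Rf\lesssim(\log n)^{10}\Psi_n$ for all $\alpha\ge0$.
\end{cor}
\bpr
The margin condition gives $M(t)\lesssim t^{1+\alpha}$. If $\fat(\delta)=0$, every policy has regret at most $nM(2\delta)\lesssim n\delta^{1+\alpha}$. As above, we may then assume that $\fat(\delta)\ge1$ and $1/n\le\delta\le1/(3200\tau)$. For $\alpha\le p$, splitting the gaps dyadically gives
$$
\Lambda(\delta)\lesssim\delta^{1+\alpha}\sum_{l=0}^L2^{l(\alpha-p)}\lesssim L\delta^{1+\alpha},
$$
and Theorem~\ref{th:oracle} applies. With full information, keep the scale fixed at the grid point $\delta^\circ$ chosen above. Requests can now be answered without pulling the arm, so the policy always follows the default rule. By \eqref{eq:exploit} and \eqref{eq:z}, a round costs $\lesssim\delta^{1+\alpha}+\epsilon_N(\delta^\circ)$, and we sum over the epochs as before.
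\epr

If $\fat(\delta)\asymp\delta^{-r}$ as $\delta\to0$, then $\Psi_n\asymp n^{(1+r)/(2+\alpha+r)}$. This is below $\sqrt n$ when $r<\alpha$. Monotone functions and functions of bounded variation on an interval have $r=1$, which gives $n^{2/(3+\alpha)}$. H\"older balls on $[0,1]^d$ of any smoothness $\beta>0$ have $r=d/\beta$, which gives
$$
n^{1-\frac{\beta(1+\alpha)}{(2+\alpha)\beta+d}}
$$
with no condition on the covariate density or the decision regions. This corresponds to the classification rate of \citet{AudTsy07} without a lower bound on the density. For $\alpha>0$ it is slower than the rate of \citet{RigZee10}, who assume such a bound. Theorem~\ref{th:lower} shows that the difference is unavoidable.

\subsection{Large margin parameters}

When $\alpha>p$, most of the exploration cost in Theorem~\ref{th:oracle} may come from large gaps. It is then better to give each level its own scale. Define
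\begin{equation}\label{eq:theta}
\Theta_n=\sup\bigg\{\min\Big\{\frac{ng^{1+\alpha}}m,\ \frac{\fat(gm^{-1/p})}g\Big\}\ :\ 0<g\le1,\ \ 1\le m\le\fat(gm^{-1/p})\bigg\},
\end{equation}
where $m$ is real and $\sup\emptyset=0$. Informally, an advantage of size $g$ is hidden in a fraction $1/m$ of a region of probability $g^\alpha$. The first term is the cost of ignoring it, and the second is the cost of finding it.

\begin{theorem}\label{th:all}
Let $\cF$ be convex and of type $p$. For every $\alpha\ge0$,
$$
\Rb\lesssim(\log n)^{7+2\alpha}(1+\Theta_n).
$$
\end{theorem}
\bpr
We use the elimination policy, with parameters that depend on $\alpha$ but not on the epoch. Let $B=1+\Theta_n$ and $\kappa=25600\,\tau C_\tau L^2$. For a level with accuracy $g=g_j$, put
$$
g'=g/\kappa,\qquad m^*=n(g')^{1+\alpha}/B,\qquad F(m)=\fat(g'm^{-1/p}).
$$
Let $J$ be the last level with $m^*\ge1$. If there is none, then $n\lesssim\kappa^{1+\alpha}B$ and we are done. Otherwise $J\le L$ and $g_J^{1+\alpha}\lesssim\kappa^{1+\alpha}B/n$.

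Fix a level $j\le J$. By \eqref{eq:theta}, each $m\in[1,m^*]$ satisfies $F(m)<m$ or $F(m)\le g'B$. Go through the powers of two below $m^*$, starting from $1$, and then $m^*$ itself. Stop at the first value $m$ with $F(m)<m$, or at $m^*$ if there is none. We claim that $F(m)\le2g'B$ for the selected value. This is clear if $F(m)\ge m$ or if $m=1$. Otherwise the preceding value $m^-$ gives $F(m)<m\le2m^-\le2F(m^-)\le2g'B$.

If $F(m)=0$, any member of $\cF$ is uniformly within $g$ of every response, so this level needs no requests. Otherwise take
$$
\delta_j=1600\tau g'm^{-1/p}\in[1/n,g],\qquad\nu_j=C_1L^2B/g.
$$
Then $D(\delta_j)\le2C_\tau L^2F(m)\le gB$, so \eqref{eq:nu} holds. Also $(g/\delta_j)^p\ge16C_\tau L^2m$. If $F(m)<m$, this is at least $8D(\delta_j)$, so $H=1$ and $q_j=0$. If not, then $m=m^*$ and $q_j\le(\delta_j/g)^p\le1/m^*$. In both cases
$$
q_jM(10g_j)\lesssim\kappa^{1+\alpha}B/n.
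$$
The same bound holds for $M(5g_J)$, and $z_J\lesssim L^4B/N$. Summing \eqref{eq:exploit} and \eqref{eq:explore} over all rounds gives a regret $\lesssim(\kappa^{1+\alpha}+L^7)B$.
\epr

\section{Lower bounds}

In this section the rewards are conditionally independent Bernoulli variables, and arms $2,\dots,K$ share one response function. The means lie in $[1/4,3/4]$. Some such restriction is needed, because a reward in $[0,1]$ with mean near an endpoint has small variance. The Kullback--Leibler divergence between Bernoulli laws with parameters $a,b\in[1/4,3/4]$ is at most $(a-b)^2/(b(1-b))\le6(a-b)^2$; see \citet[Lemma~4.1]{RigZee10}.

We also assume that
\begin{equation}\label{eq:nondeg}
\fat\big(n^{-1/(2+\alpha)}\big)\ge2.
\end{equation}
For convex $\cF$ this holds for all large $n$ unless $\cF$ is contained in a line, as it is for the classical bandit without covariates.

The first bound is the usual hypercube argument, as in \citet{AudTsy07}, carried out on a shattered set.

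\begin{theorem}\label{th:lower}
Let $\cF$ be a convex class with values in $[1/4,3/4]$ that satisfies \eqref{eq:nondeg}. Then $\Rf\gtrsim\Psi_n$ for every $\alpha\ge0$. Consequently, if $\alpha\le1$, or more generally if $\cF$ has type $p\ge\alpha$,
$$
\Psi_n\lesssim\Rf\le\Rb\lesssim(\log n)^{10}\,\Psi_n.
$$
\end{theorem}
\bpr
Let $\delta$ be two thirds of $\sup\{t>0:\fat(t)\ge nt^{2+\alpha}\}$. Then $\fat(\delta)\ge n\delta^{2+\alpha}$ and $\fat(2\delta)<n(2\delta)^{2+\alpha}$. The latter gives $\Psi_n\le2n(2\delta)^{1+\alpha}$. We also have $\fat(\delta)\ge2$. This follows from \eqref{eq:nondeg} if $n\delta^{2+\alpha}\le1$, and from the former inequality otherwise. So, for $m=\lceil n\delta^{2+\alpha}/2\rceil$, there are $\delta$-shattered points $x_0,\dots,x_m$.

Let $w=\delta^\alpha/50$. Give mass $w/m$ to each of $x_1,\dots,x_m$, and the rest to $x_0$. By \eqref{eq:cube}, for each $\omega\in\{-1,1\}^m$ there are responses in $\cF$ with
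$$
f^{(2)}(x_l)=y_l\ \ (l\ge0),\qquad f^{(1)}(x_0)=y_0,\qquad f^{(1)}(x_l)=y_l+\omega_l\delta\ \ (l\ge1).
$$
All nonzero gaps equal $\delta$ and have probability at most $w$, so the margin condition holds.

Flipping $\omega_l$ changes the law of the full data by a divergence of at most $24n\delta^2w/m\le1$. By Pinsker's inequality, the probabilities that $\pi_t(x_l)$ is inferior under these two machines add up to at least $1/4$. Averaging over $\omega$ and summing over $l$ and $t$ gives a regret of at least $nw\delta/8\gtrsim\Psi_n$.
\epr

The next lemma is specific to bandit feedback. Its machines are of the star-shaped kind used by \citet{FosRak20} and \citet{FRSX21}. It does not require convexity.

\begin{lem}\label{lem:spikes}
Let $0<g\le1/4$, and let $m\ge2$ and $H\ge1$ be integers. Let $x_0$ and $x_{jl}$, for $j\le H$ and $l\le m$, be distinct points. Suppose that some member of $\cF$ equals $(1+g)/2$ at all of them. Suppose also that, for at least $7/8$ of the vectors $\theta\in\{1,\dots,m\}^H$, there is $f_\theta\in\cF$ with
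$$
f_\theta(x_0)=(1+g)/2,\qquad f_\theta(x_{jl})=1/2+g\1(l=\theta_j).
$$
Then $\Rb\gtrsim\min\{ng^{1+\alpha}/m,\ mH/g\}$.
\end{lem}
\bpr
Let $w=\min\{(g/2)^\alpha,\ m^2H/(100ng^2)\}$. Give mass $w/(mH)$ to each $x_{jl}$ and the rest to $x_0$. Each $x_{jl}$ is visited $\lambda=nw/(mH)\le m/(100g^2)$ times on average. Let $f^{(2)}=(1+g)/2$ and $f^{(1)}=f_\theta$ on these points. These values define a machine for every $\theta$, and it satisfies the margin condition.

Fix a policy, an index $j$, and the other coordinates of $\theta$. Let $\p_l$ be the law of the observations when $\theta_j=l$. The case $l=0$ means that no point of group $j$ is raised. Put
$$
T_l=\frac w{mH}\sum_{t=1}^n\1(\pi_t(x_{jl})=1)\in[0,\lambda].
$$
Its expectation is the expected number of pulls of arm $1$ at $x_{jl}$. The regret in group $j$ is the expectation of
$$
\rho_j=\frac g2\Big(\lambda-T_{\theta_j}+\sum_{l\ne\theta_j}T_l\Big).
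$$
If $\rho_j<g\lambda/8$, then $\Omega_{\theta_j}$ occurs, where the events $\Omega_l=\{T_l>3\lambda/4,\ \sum_{l'\ne l}T_{l'}<\lambda/4\}$ are disjoint.

To bound their probabilities, modify the policy so that it stops using arm $1$ in group $j$ as soon as $\sum_lT_l$ would exceed $2\lambda$. This does not affect any path in $\Omega_l$. For the modified policy, the chain rule bounds the divergence $\mathrm{KL}(\p_0,\p_l)$ by $6g^2\E_0T_l$. The average of these bounds over $l$ is at most $12g^2\lambda/m\le1/8$. The inequalities of Pinsker and Jensen give
$$
\frac1m\sum_{l=1}^m\p_l(\Omega_l)\le\frac1m+\frac14\le\frac34.
$$
Thus, for the original policy and uniform $\theta$, we have $\rho_j\ge g\lambda/8$ with probability at least $1/4$. With probability at least $1/8$, this holds and $\theta$ is also realized in $\cF$. Summing over $j$, some machine with responses in $\cF$ has regret at least $Hg\lambda/64=ngw/(64m)$.
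\epr

In a Hilbert ball, every shattered set supports such a configuration. This makes Theorem~\ref{th:all} sharp for each kernel separately.

\begin{theorem}\label{th:kernel}
Let $\cH$ be a reproducing kernel Hilbert space on $\cX$ that contains the constants, normalized so that $\|h\|_\infty\le\|h\|_\cH/4$. Let $\cF=\{1/2+h:\|h\|_\cH\le1\}$, and define $\Theta_n$ with $p=2$. For every $\alpha\ge0$, under \eqref{eq:nondeg},
$$
\Theta_n\lesssim\Rb\lesssim(\log n)^{7+2\alpha}\,\Theta_n,
$$
where the constant on the left depends also on $\|1\|_\cH$.
\end{theorem}
\bpr
The pair $g=n^{-1/(2+\alpha)}$, $m=1$ shows that $\Theta_n\ge1$. The upper bound is therefore Theorem~\ref{th:all}.

For the lower bound, fix a pair $(g,m)$ allowed in \eqref{eq:theta}, and let $\delta=g/\sqrt m$. If $m\le4$, the corresponding minimum is $\lesssim\min\{n\delta^{1+\alpha},\fat(\delta)/\delta\}\le\Psi_n$, and Theorem~\ref{th:lower} applies. So let $m>4$.

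Take $F$ points that are $\delta$-shattered. By \eqref{eq:cube} and symmetry, every vector in $[-\delta,\delta]^F$ is interpolated by a function of norm at most $1$. Let $\phi_x$ be the function of least norm that equals $1$ at the point $x$ and $0$ at the other $F-1$ points. Interpolation of least norm is linear, so $\|\sum_x\omega_x\phi_x\|_\cH\le1/\delta$ whenever all $|\omega_x|\le1$. Averaging over signs gives $\sum_x\|\phi_x\|_\cH^2\le\delta^{-2}$. Since $\|\phi_x\|_\cH\ge4$, this shows that $\fat(\delta)$ is finite, and we take $F=\fat(\delta)\ge m$.

Choose $x_0$ with $\|\phi_{x_0}\|_\cH^2\le1/(F\delta^2)\le g^{-2}$. Arrange other points in $H=\lfloor(F-1)/m'\rfloor$ groups of size $m'=\lfloor m/2\rfloor$. Then $m'\ge\max\{2,m/4\}$ and $m'H\ge F/4$. For uniform $\theta\in\{1,\dots,m'\}^H$, splitting into variance and squared mean gives
$$
\E\Big\|\sum_j\phi_{x_{j\theta_j}}\Big\|_\cH^2\le\frac1{m'\delta^2}+\frac1{(m'\delta)^2}\le\frac8{g^2}.
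$$
Hence this norm is at most $8/g$ for at least $7/8$ of the vectors $\theta$. Let $\tilde g=g/(9+\|1\|_\cH)$. The class $\cF$ contains the constant $(1+\tilde g)/2$ and, for these $\theta$, the function
$$
f_\theta=\frac12+\tilde g\Big(\frac{\phi_{x_0}}2+\sum_j\phi_{x_{j\theta_j}}\Big).
$$
Lemma~\ref{lem:spikes}, applied with $(\tilde g,m',H)$, gives $\Rb\gtrsim\min\{ng^{1+\alpha}/m,F/g\}$.
\epr

Suppose for example that $\fat(\delta)\asymp\delta^{-r}$ with $0<r\le2$. The Sobolev space of order $s>d/2$ on $[0,1]^d$ has $r=d/s$. Writing $\delta=g/\sqrt m$ and $g=\delta^t$, the constraint in \eqref{eq:theta} becomes $1-r/2\le t\le1$, up to constants. Balancing the two terms gives the exponent $(r+t)/(2+r+\alpha t)$, which is monotone in $t$. Up to logarithmic factors, the minimax bandit regret is therefore
$$
n^{\frac{1+r}{2+\alpha+r}}\quad\text{if }\alpha\le1+\frac2r,
\qquad\qquad
n^{\frac{2+r}{4+2r+\alpha(2-r)}}\quad\text{if }\alpha\ge1+\frac2r.
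$$
The full information regret follows the first expression for all $\alpha$. For these classes, exploration has a polynomial price exactly when $\alpha>1+2/r$.

It remains to show that the assumptions of Corollary~\ref{cor:main} cannot be relaxed.

\begin{prop}\label{prop:sharp}
Let $p\in[1,2]$. The following classes exist, with values in $[1/4,3/4]$.
\begin{itemize}
\item[(i)] A nonconvex class for which $\Psi_n\lesssim n^{1/(2+\alpha)}$ but $\Rb\gtrsim\sqrt n$, for every $\alpha$.
\item[(ii)] A convex class of type $p$ with $\fat(\delta)\asymp\delta^{-p}$ and $\Rb\gtrsim\sqrt n$ for every $\alpha$. For $\alpha>p$, its bandit regret exceeds its full information regret by a power of $n$.
\item[(iii)] A convex class with $\fat(\delta)\asymp\delta^{-p}$ and $\Rb\lesssim\Psi_n\log n$ for every $\alpha$.
\end{itemize}
\end{prop}
\bpr
Let $\cX=\{0,1,2,\dots\}$ and $g=1/16$.

(i) Take the constant $(1+g)/2$ and the functions $1/2+(g/2)\1_{\{0\}}+g\1_{\{l\}}$ for $l\ge1$. They have at most $v+2$ restrictions to any $v$ points, so $\fat(\delta)\le2$ for all $\delta$. Apply Lemma~\ref{lem:spikes} with $H=1$ and $m=\lceil\sqrt n\rceil$.

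(ii) Take all functions $x\mapsto1/2+(a+b_x)/8$ with $|a|^p+\sum_x|b_x|^p\le1$. This class contains the previous one. It has type $p$ with $\tau=10$, because $\E\|\sum_j\omega_jv_j\|_p^p\le\sum_j\|v_j\|_p^p$ in $\ell_p$. It $\delta$-shatters $\lfloor(8\delta)^{-p}\rfloor$ points. Conversely, if $v$ points are $\delta$-shattered, then by symmetry some function $(a+b_x)/8$ is at least $\delta$ on $\lfloor v/2\rfloor$ of them and at most $-\delta$ on as many. Whatever the sign of $a$, at least $\lfloor v/2\rfloor$ coordinates satisfy $|b_x|\ge8\delta$, so $\lfloor v/2\rfloor\le(8\delta)^{-p}$. Thus $\Psi_n\asymp n^{(1+p)/(2+\alpha+p)}$. This exponent is below $1/2$ when $\alpha>p$, and Corollary~\ref{cor:main} bounds $\Rf$.

(iii) Take all $f$ with $|f(x)-1/2|\le(x+1)^{-1/p}/4$, so that $\fat(\delta)=\lfloor(4\delta)^{-p}\rfloor$. Run the policy UCB1 of \citet{AueCesFis02} separately at each covariate value. By the proof of their Theorem~1, it pulls an arm with gap $\Delta$ at most $8\Delta^{-2}\log n+1+\pi^2/3$ times on average. Gaps above $2\delta$ occur at no more than $\fat(\delta)$ covariate values, so they contribute $\lesssim\fat(\delta)(\log n)/\delta$. The other gaps contribute at most $nM(2\delta)\lesssim n\delta^{1+\alpha}$.
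\epr

With $p=1$, parts (ii) and (iii) give two convex classes whose fat-shattering dimensions have the same order, but whose bandit regrets differ by a power of $n$ for every $\alpha>1$. So $\alpha\le1$ is exactly the range in which this dimension determines the regret of all convex classes. For a general convex class with $\alpha>p$, our results place the regret between $\Psi_n$ and $\Theta_n$ up to logarithms, and both ends occur. Locating it between them, class by class, remains open.

\begin{thebibliography}{99}
\small

\bibitem[Alon et~al.(1997)]{ABCH97}
\textsc{Alon, N., Ben-David, S., Cesa-Bianchi, N.} and \textsc{Haussler, D.} (1997). Scale-sensitive dimensions, uniform convergence, and learnability. \textit{J. ACM}, \textbf{44} 615--631.

\bibitem[Anthony and Bartlett(1999)]{AntBar99}
\textsc{Anthony, M.} and \textsc{Bartlett, P.~L.} (1999). \textit{Neural Network Learning: Theoretical Foundations}. Cambridge University Press.

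\bibitem[Arya and Sriperumbudur(2023)]{ArySri23}
\textsc{Arya, S.} and \textsc{Sriperumbudur, B.~K.} (2023). Kernel $\epsilon$-greedy for multi-armed bandits with covariates. arXiv:2306.17329.

\bibitem[Audibert and Tsybakov(2007)]{AudTsy07}
\textsc{Audibert, J.-Y.} and \textsc{Tsybakov, A.~B.} (2007). Fast learning rates for plug-in classifiers. \textit{Ann. Statist.}, \textbf{35} 608--633.

\bibitem[Auer et~al.(2002)]{AueCesFis02}
\textsc{Auer, P., Cesa-Bianchi, N.} and \textsc{Fischer, P.} (2002). Finite-time analysis of the multiarmed bandit problem. \textit{Mach. Learn.}, \textbf{47} 235--256.

\bibitem[Foster and Rakhlin(2020)]{FosRak20}
\textsc{Foster, D.~J.} and \textsc{Rakhlin, A.} (2020). Beyond UCB: optimal and efficient contextual bandits with regression oracles. In \textit{ICML}. arXiv:2002.04926.

\bibitem[Foster et~al.(2021)]{FRSX21}
\textsc{Foster, D.~J., Rakhlin, A., Simchi-Levi, D.} and \textsc{Xu, Y.} (2021). Instance-dependent complexity of contextual bandits and reinforcement learning: a disagreement-based perspective. In \textit{COLT}. arXiv:2010.03104.

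\bibitem[Goldenshluger et~al.(2015)]{GJN15}
\textsc{Goldenshluger, A., Juditsky, A.} and \textsc{Nemirovski, A.} (2015). Hypothesis testing by convex optimization. \textit{Electron. J. Stat.}, \textbf{9} 1645--1712.

\bibitem[Hanneke and Yang(2015)]{HanYan15}
\textsc{Hanneke, S.} and \textsc{Yang, L.} (2015). Minimax analysis of active learning. \textit{J. Mach. Learn. Res.}, \textbf{16} 3487--3602.

\bibitem[Hu et~al.(2022)]{HuKalMao22}
\textsc{Hu, Y., Kallus, N.} and \textsc{Mao, X.} (2022). Smooth contextual bandits: bridging the parametric and nondifferentiable regret regimes. \textit{Oper. Res.}, \textbf{70}. arXiv:1909.02553.

\bibitem[Lepski(1990)]{Lep90}
\textsc{Lepski, O.~V.} (1990). On a problem of adaptive estimation in Gaussian white noise. \textit{Theory Probab. Appl.}, \textbf{35} 454--466.

\bibitem[Ma and Cai(2026)]{MaCai26}
\textsc{Ma, W.} and \textsc{Cai, T.~T.} (2026). Nonparametric bandits with single-index rewards: optimality and adaptivity. arXiv:2512.24669.

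\bibitem[Maurey and Pisier(1976)]{MauPis76}
\textsc{Maurey, B.} and \textsc{Pisier, G.} (1976). S\'eries de variables al\'eatoires vectorielles ind\'ependantes et propri\'et\'es g\'eom\'etriques des espaces de Banach. \textit{Studia Math.}, \textbf{58} 45--90.

\bibitem[Perchet and Rigollet(2013)]{PerRig13}
\textsc{Perchet, V.} and \textsc{Rigollet, P.} (2013). The multi-armed bandit problem with covariates. \textit{Ann. Statist.}, \textbf{41} 693--721.

\bibitem[Rigollet and Zeevi(2010)]{RigZee10}
\textsc{Rigollet, P.} and \textsc{Zeevi, A.} (2010). Nonparametric bandits with covariates. arXiv:1003.1630.

\bibitem[Robbins(1952)]{Rob52}
\textsc{Robbins, H.} (1952). Some aspects of the sequential design of experiments. \textit{Bull. Amer. Math. Soc.}, \textbf{58} 527--535.

\bibitem[Russo and Van~Roy(2013)]{RusVan13}
\textsc{Russo, D.} and \textsc{Van Roy, B.} (2013). Eluder dimension and the sample complexity of optimistic exploration. In \textit{Advances in Neural Information Processing Systems 26}.

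\bibitem[Simchi-Levi and Xu(2022)]{SimXu22}
\textsc{Simchi-Levi, D.} and \textsc{Xu, Y.} (2022). Bypassing the monster: a faster and simpler optimal algorithm for contextual bandits under realizability. \textit{Math. Oper. Res.}, \textbf{47} 1904--1931.

\bibitem[Valko et~al.(2013)]{Val13}
\textsc{Valko, M., Korda, N., Munos, R., Flaounas, I.} and \textsc{Cristianini, N.} (2013). Finite-time analysis of kernelised contextual bandits. In \textit{UAI}.

\bibitem[Woodroofe(1979)]{Woo79}
\textsc{Woodroofe, M.} (1979). A one-armed bandit problem with a concomitant variable. \textit{J. Amer. Statist. Assoc.}, \textbf{74} 799--806.

\bibitem[Yang and Zhu(2002)]{YanZhu02}
\textsc{Yang, Y.} and \textsc{Zhu, D.} (2002). Randomized allocation with nonparametric estimation for a multi-armed bandit problem with covariates. \textit{Ann. Statist.}, \textbf{30} 100--121.

\bibitem[Zhang and Chaudhuri(2014)]{ZhaCha14}
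\textsc{Zhang, C.} and \textsc{Chaudhuri, K.} (2014). Beyond disagreement-based agnostic active learning. In \textit{Advances in Neural Information Processing Systems 27}.

\bibitem[Zhao et~al.(2024)]{Zha24}
\textsc{Zhao, P., Fan, R., Wang, S., Shen, L., Zhang, Q., Ke, Z.} and \textsc{Zheng, T.} (2024). Contextual bandits for unbounded context distributions. arXiv:2408.09655.

\end{thebibliography}
\end{document}
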